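\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*), ref=(\alph*)}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\nnn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Weak forms of almost squareness without $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Schur space of cotype $2$ which, together with all its duals of even order, has the symmetric strong diameter two property. A second space with this property has separable dual and contains neither $c_0$ nor $\ell_1$. Each example answers a question of Haller, Langemets, Lima and Nadel in the negative. We also construct a locally almost square space with the point of continuity property. Hence local almost squareness does not imply the diameter two property, even after renorming. Finally, the dual of a separable space admits an equivalent locally almost square dual norm if and only if the space contains $\ell_1$.
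\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space with unit ball $B_X$ and unit sphere $S_X$. A slice of $B_X$ is a set $\{x\in B_X: f(x)>1-\alpha\}$ with $f\in S_{X^*}$ and $\alpha>0$. One says that $X$
\begin{enumerate}
\item\label{asq} is \emph{almost square (ASQ)} if, given $\eps>0$ and $x_1,\dots,x_n\in S_X$, some $h\in S_X$ satisfies $\|x_i\pm h\|\le1+\eps$ for all $i$;
\item\label{lasq} is \emph{locally almost square (LASQ)} if this holds for $n=1$;
\item\label{ssd} has the \emph{symmetric strong diameter two property (SSD2P)} if, given $\eps>0$ and slices $S_1,\dots,S_n$ of $B_X$, there are $x_i\in S_i$ and $h\in B_X$ with $\|h\|>1-\eps$ and $x_i\pm h\in S_i$ for all $i$.
\end{enumerate}
The first two properties come from \cite{ALL}. The third appeared in \cite{ALN}, was named in \cite{ANP}, and was studied in \cite{HLLN}. Both \ref{lasq} and \ref{ssd} are weakenings of \ref{asq}. In \ref{lasq} the points are treated one at a time. In \ref{ssd} they may be moved inside prescribed slices before the common direction is chosen.

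The isomorphic meaning of \ref{asq} is known. A space has an equivalent ASQ norm exactly when it contains $c_0$ \cite{ALL,BLR2}. Abrahamsen, H\'ajek and Troyanski \cite{AHT} proved that in a dual space this norm can be taken to be a dual norm. Our subject is how much of this survives for \ref{lasq} and \ref{ssd}.

Haller, Langemets, Lima and Nadel \cite{HLLN} asked whether every space with the SSD2P contains $c_0$. Our main result is that the SSD2P does not even force $c_0$ to be finitely representable, and that being a dual space does not help: \emph{there is a bidual space of cotype $2$ with the SSD2P} (Theorem~\ref{thm:cotype}). Nor does the SSD2P force the presence of one of $c_0$ and $\ell_1$ (Theorem~\ref{thm:asplund}).

For \ref{lasq} the corresponding question has been whether it implies the \emph{diameter two property (D2P)}, which says that all non-empty relatively weakly open subsets of $B_X$ have diameter two; see \cite{RR}. We show that \emph{there is a LASQ space on which no equivalent norm has the D2P} (Theorem~\ref{thm:pcp}). On the positive side, we prove the LASQ counterpart of the theorem from \cite{AHT}: \emph{for separable $X$, the space $X^*$ has an equivalent dual LASQ norm if and only if $X$ contains $\ell_1$} (Theorem~\ref{thm:dual}).

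We recall the closest earlier work. Besides ASQ spaces, the standard examples with the SSD2P include infinite-dimensional $L_1$-preduals and uniform algebras \cite{HLLN}, and these all contain $c_0$. The SSD2P implies that convex combinations of slices have diameter two. That weaker property does occur without $c_0$, for instance in $L_1$ and in the Schur space of Kadets and Werner \cite{KW}, which is built on a construction of Bourgain and Rosenthal \cite{BR}. These are subspaces of $L_1$, however, and we shall see that no renorming of such a space has the SSD2P.

All slices of the unit ball of a LASQ space have diameter two \cite{Ku}. Slices of diameter two do not imply the D2P, as was shown in \cite{BLR1} by renorming spaces that contain $c_0$. Rodr\'{\i}guez and Rueda Zoca \cite{RR} found norms of that kind which come arbitrarily close to being LASQ. Kaasik and Veeorg \cite{KV} gave a LASQ space in which the vectors $h$ cannot be chosen to form a weakly null sequence. For dual norms, Langemets and L\'opez-P\'erez \cite{LL} proved that if a separable space contains $\ell_1$, then its dual has a dual norm for which convex combinations of slices have diameter two. That property does not imply LASQ, as $\ell_\infty$ shows.

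The paper is organized as follows. In Section~\ref{sec:cotype} we build the space of cotype $2$. Turning each point into an approximate average of new points is the idea of \cite{BR,KW}. The recursive extension of functionals is in the spirit of \cite{BD}, and obtaining cotype by lifting Rademacher sums is Pisier's method \cite{Pi}.

In Section~\ref{sec:asplund} we apply the interpolation scheme of \cite{DFJP} to a convex set related to those of \cite{AOR}. Thin sets are used there as in \cite{AF}.

Section~\ref{sec:pcp} contains the LASQ example. It rests on a loop of unimodular functionals and the intermediate value theorem.

In Section~\ref{sec:dual} we treat dual LASQ norms. From \cite{AHT} we take the device of perturbing two nearly equal coordinates in opposite directions, in blocks whose defect tends to zero.

\section{A bidual SSD2P space of cotype 2}\label{sec:cotype}

Both of our SSD2P examples will be checked with the following criterion.

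\begin{lem}\label{lem:crit}
Suppose that for all $\delta>0$ and all $x_1,\dots,x_n$ in the open unit ball of $X$ there are $y_1,\dots,y_N\in S_X$ and $z_{ij}\in X$ such that
\[
\|z_{ij}\pm y_j\|\le1\quad\text{and}\quad\Big\|x_i-\frac1N\sum_{j=1}^Nz_{ij}\Big\|<\delta
\qquad(i\le n,\ j\le N).
\]
Then $X$ has the SSD2P.
\end{lem}

\begin{proof}
Let $f_1,\dots,f_n\in S_{X^*}$ and $\alpha>0$. Put $\delta=\alpha/4n$ and apply the hypothesis to points with $f_i(x_i)>1-\delta$. The numbers $\sum_i(1-f_i(z_{ij}))$, $j\le N$, are sums of non-negative terms, and their average is less than $2n\delta=\alpha/2$. So for some $j$ we have $f_i(z_{ij})>1-\alpha/2$ for all $i$. Then
\[
f_i(z_{ij}\pm y_j)=2f_i(z_{ij})-f_i(z_{ij}\mp y_j)>1-\alpha. \qedhere
\]
\end{proof}

Let $Y=(\sum_N\ell_2^N)_{\ell_1}$, and let $y_{N,1},\dots,y_{N,N}$ be the unit vector basis of its $N$th summand. The space $Y$ has the Schur property. It embeds in $L_1$, so it has cotype $2$. That is, for some constant $c_Y$,
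\[
\Big(\sum_r\|y^r\|^2\Big)^{1/2}\le c_Y\,\E\Big\|\sum_r\eps_ry^r\Big\|
\]
for all finite families in $Y$, where the $\eps_r$ are independent random signs.

Put $X_0=Y$. Suppose that $X_{k-1}$ has been defined, and that $x_k\in B_{X_{k-1}}$ and $N_k\in\N$ have been chosen. Let $E_k=\ell_2^{N_k}$, with basis $(e_{k,j})_j$ and norm $\|\cdot\|_2$. Let $X_k=X_{k-1}\oplus E_k$, with unit ball
\begin{equation}\label{eq:ball}
B_{X_k}=\overline{\conv}\Big(B_{X_{k-1}}\cup B_{E_k}\cup\{\pm(x_k+e_{k,j})\pm y_{N_k,j}: j\le N_k\}\Big).
\end{equation}
The two signs are independent.

\begin{lem}\label{lem:isom}
The inclusion $X_{k-1}\subset X_k$ is isometric.
\end{lem}

\begin{proof}
It has norm at most one. Extend a given $f\in B_{X_{k-1}^*}$ by setting
\[
f(e_{k,j})=-f(x_k)\,|f(y_{N_k,j})|.
\]
Since $B_Y\subset B_{X_{k-1}}$, we have $\sum_jf(y_{N_k,j})^2\le1$. Hence $|f|\le1$ on $B_{E_k}$. Moreover, with $t=|f(y_{N_k,j})|$,
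\[
|f(x_k+e_{k,j})|+|f(y_{N_k,j})|=|f(x_k)|(1-t)+t\le1 .
\]
So the extension has norm at most one.
\end{proof}

Let $X$ be the completion of $\bigcup_kX_k$. Each $X_k$ is separable. By the usual bookkeeping we can therefore choose the pairs $(x_k,N_k)$ so that $\{x_k:N_k=N\}$ is dense in $B_X$ for every $N$. Taking $z_j=x_k+e_{k,j}$ for a suitable $k$, we get the following property.
\begin{equation}\label{eq:star}
\begin{gathered}
\text{For all $x\in B_X$ and $N\in\N$ there are $z_1,\dots,z_N\in X$ with}\\
\|z_j\pm y_{N,j}\|\le1\ \ (j\le N)\quad\text{and}\quad\Big\|x-\frac1N\sum_jz_j\Big\|\le\frac2{\sqrt N}.
\end{gathered}
\end{equation}
The unit vectors $y_{N,j}$ do not depend on $x$. The $z_j$ depend on $x$ in a highly non-linear way, and this is what allows $X$ to have finite cotype.

The lower estimates come from a family of linear changes of coordinates. Call $\theta_k\in E_k$ a \emph{weight} if its coordinates are non-negative and $\|\theta_k\|_2\le1/2$. A weight defines an operator
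\[
T_k:E_k\to X,\qquad T_ka=a+\langle\theta_k,a\rangle x_k,\qquad\|T_k\|\le3/2 .
\]
Given weights $\theta_1,\dots,\theta_m$, each $v\in X_m$ has a unique representation
\begin{equation}\label{eq:dec}
v=y+\sum_{k=1}^mT_ka_k,\qquad y\in Y,\ a_k\in E_k .
\end{equation}
It is found by working downwards from $k=m$. Thus it is linear in $v$, and $a_k$ depends only on $v$ and $\theta_{k+1},\dots,\theta_m$. We write $|a|$ for the coordinatewise modulus of $a\in E_k$, and we put $q(v)=\dist(v,Y)$.

\begin{lem}\label{lem:lower}
In \eqref{eq:dec} we have $\sum_k\langle\theta_k,|a_k|\rangle\le q(v)$.
\end{lem}

\begin{proof}
Define a continuous seminorm on $X_k$ by
\[
p(u+a)=q\big(u-\langle\theta_k,a\rangle x_k\big)+\langle\theta_k,|a|\rangle\qquad(u\in X_{k-1},\ a\in E_k).
\]
We check that $p\le1$ on the three sets in \eqref{eq:ball}. On $B_{X_{k-1}}$ we have $p=q\le1$. On $B_{E_k}$ we have $p(a)\le2\langle\theta_k,|a|\rangle\le1$. On the remaining points the value of $p$ is $(1-\theta_{k,j})q(x_k)+\theta_{k,j}\le1$.

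Hence $p\le\|\cdot\|$. As $p$ vanishes on $Y$, it follows that $p\le q$. In other words,
\[
q(w)+\langle\theta_k,|a|\rangle\le q(w+T_ka)\qquad(w\in X_{k-1},\ a\in E_k).
\]
Now apply this for $k=m,m-1,\dots,1$.
\end{proof}

\begin{lem}\label{lem:cotype}
The space $X$ has cotype $2$.
\end{lem}

\begin{proof}
Let $v^1,\dots,v^n\in X_m$ and put $M=\E\|\sum_r\eps_rv^r\|$. We choose the weights downwards. Once $\theta_{k+1},\dots,\theta_m$ are fixed, the components $a_k^r$ of the vectors $v^r$ are known. Put
\[
A_{k,j}=\Big(\sum_r(a^r_{k,j})^2\Big)^{1/2},\qquad A_k=\Big(\sum_jA_{k,j}^2\Big)^{1/2},\qquad\theta_{k,j}=\frac{A_{k,j}}{2A_k},
\]
with $\theta_k=0$ if $A_k=0$. In the end we have $v^r=y^r+\sum_kT_ka_k^r$, with the same operators $T_k$ for all $r$.

Apply Lemma~\ref{lem:lower} to $\sum_r\eps_rv^r$ and take expectations. By Khintchine's inequality,
\[
M\ge\sum_{k,j}\theta_{k,j}\,\E\Big|\sum_r\eps_ra^r_{k,j}\Big|\ge\frac1{\sqrt2}\sum_{k,j}\theta_{k,j}A_{k,j}=\frac1{2\sqrt2}\sum_kA_k .
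\]
So $\sum_kA_k\le3M$. Since $\E\|\sum_r\eps_ra_k^r\|_2\le A_k$, we also get
\[
\E\Big\|\sum_r\eps_ry^r\Big\|\le M+\frac32\sum_kA_k\le6M .
\]
By Lemma~\ref{lem:isom}, the norm of $X$ agrees on $Y$ with the original one. Minkowski's inequality now gives
\[
\Big(\sum_r\|v^r\|^2\Big)^{1/2}\le\Big(\sum_r\|y^r\|^2\Big)^{1/2}+\frac32\sum_kA_k\le(6c_Y+5)M. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:schur}
The space $X$ has the Schur property.
\end{lem}

\begin{proof}
It suffices to show that a weakly null sequence $(v^n)$ in $\bigcup_mX_m$ has a norm convergent subsequence. For each $n$ separately, choose weights downwards by $\theta_k^n=|a_k^n|/(2\|a_k^n\|_2)$, with $\theta_k^n=0$ if $a_k^n=0$. By Lemma~\ref{lem:lower},
\[
v^n=y^n+\sum_kT_k^na_k^n,\qquad\sum_k\|a_k^n\|_2\le2\|v^n\| .
\]
The spaces $E_k$ are finite dimensional. So we may assume that $T_k^na_k^n\to w_k$ in norm for each $k$. Then $\sum_k\|w_k\|<\infty$, and we put $w=\sum_kw_k$. After passing to a further subsequence, there are successive finite intervals $I_n\subset\N$ such that
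\begin{equation}\label{eq:hump}
\|v^n-y^n-w-t^n\|\to0,\qquad\text{where }t^n=\sum_{k\in I_n}T_k^na_k^n .
\end{equation}

Put $s_n=\sum_{k\in I_n}\|a_k^n\|_2$. Use Lemma~\ref{lem:lower} with the weights $\theta_k=\theta_k^n$ for $k\in I_n$, and $\theta_k=0$ for all other $k$. It gives
\[
q\Big(\sum_n\lambda_nt^n\Big)\ge\frac12\sum_n|\lambda_n|s_n
\]
for all finitely supported $(\lambda_n)$. By \eqref{eq:hump}, the image of $(t^n)$ in $X/Y$ converges weakly. So none of its subsequences is equivalent to the basis of $\ell_1$. Hence $s_n\to0$, and therefore $t^n\to0$.

Now \eqref{eq:hump} shows that $(y^n)$ converges weakly. It converges in norm because $Y$ is a Schur space, and then so does $(v^n)$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:cotype}
There is a separable Banach space $X$ with the Schur property such that $X$ and all its duals of even order have the SSD2P and cotype $2$.
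\end{thm}

\begin{proof}
Property \eqref{eq:star} passes from a space to its bidual, with the same vectors $y_{N,j}$. Indeed, let $x^{**}\in B_{X^{**}}$ be the weak$^*$ limit of a net in $B_X$. Pass to a subnet along which the corresponding $z_1,\dots,z_N\in B_X$ converge weak$^*$. The inequalities in \eqref{eq:star} are preserved, since the norm is weak$^*$ lower semicontinuous.

By induction and Lemma~\ref{lem:crit}, $X$ and all its even duals have the SSD2P. Cotype passes to biduals by local reflexivity, so Lemmas~\ref{lem:cotype} and \ref{lem:schur} finish the proof.
\end{proof}

\begin{cor}
There is a bidual Banach space with the SSD2P in which $c_0$ is not finitely representable. In particular, it has no equivalent ASQ norm.
\end{cor}

The SSD2P does have isomorphic consequences. The next result shows that ``cotype $2$'' cannot be improved to ``isomorphic to a subspace of $L_1$''.

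\begin{prop}
No non-zero Banach space isomorphic to a subspace of $L_1$ has the SSD2P.
\end{prop}

\begin{proof}
Suppose that $B$ is the unit ball of an equivalent SSD2P norm on a subspace of $L_1$. Put $\Phi(x_1,x_2)=\int(x_1^2+x_2^2)^{1/2}$ and $M=\sup_{B\times B}\Phi$. Given $\eps>0$, take $u_1,u_2\in B$ and functions $g_1,g_2$ with $g_1^2+g_2^2\le1$ and $\int(g_1u_1+g_2u_2)>M-\eps$.

Each set $\{x\in B:\int g_ix>\int g_iu_i-\eps\}$ contains a slice. So there are $x_1,x_2,h$ with $x_i\pm h\in B$, $\Phi(x_1,x_2)>M-3\eps$ and $\|h\|_1\ge c$, where $c>0$ does not depend on $\eps$.

For $p$ in the Euclidean plane and $t\in\R$, one of $te_1,te_2$ has a component of length at least $|t|/\sqrt2$ orthogonal to $p$. Hence the average of the four numbers $|p\pm te_i|$ is at least
\[
\frac12|p|+\frac12\Big(|p|^2+\frac{t^2}2\Big)^{1/2}\ge|p|+\frac{t^2}{8(|p|+|t|)} .
\]
Take $p=(x_1,x_2)$ and $t=h$, integrate, and use the Cauchy--Schwarz inequality. We get $M\ge M-3\eps+c^2/(8(M+c))$, which is false for small $\eps$.
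\end{proof}

\section{An SSD2P space containing neither $c_0$ nor $\ell_1$}\label{sec:asplund}

The space of Section~\ref{sec:cotype} is saturated with copies of $\ell_1$. To remove them we use new directions at every step, and then interpolate.

We define finite dimensional spaces $F_k$ and finite sets $V_k\subset F_1\oplus\dots\oplus F_k$. Start with $V_0=\{0\}$. Given $V_{k-1}$, let $F_k$ be the $\ell_\infty$-sum of $k$ copies $G_{k,1},\dots,G_{k,k}$ of $\ell_1(V_{k-1})\oplus_\infty\R$. Denote the natural unit vectors of $G_{k,j}$ by $e_{k,j,v}$ $(v\in V_{k-1})$ and $y_{k,j}$. Put
\[
V_k=V_{k-1}\cup\{v+e_{k,j,v}\pm y_{k,j}: v\in V_{k-1},\ j\le k\}.
\]
Let $Z=(\sum_kF_k)_{c_0}$, and let $P_k$ be the projection onto the first $k$ summands. Put $V=\bigcup_kV_k$, $K_k=\conv(V_k\cup-V_k)$ and $K=\bigcup_kK_k$. Then $K\subset B_Z$ and $P_kV=V_k$.

Let $\|\cdot\|_n$ be the gauge of $2^nK+2^{-n}B_Z$, and put
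\[
\Delta=\Big\{x\in Z:\|x\|_\Delta=\Big(\sum_{n\ge1}\|x\|_n^2\Big)^{1/2}<\infty\Big\}.
\]
By \cite[Lemma~1]{DFJP}, $\Delta$ is a Banach space, $K\subset B_\Delta$, the inclusion $J:\Delta\to Z$ is bounded, and $J^{**}$ is injective. Thus $J^*$ has dense range, and $\Delta^*$ is separable.

Each $P_k$ is a contraction for every $\|\cdot\|_n$. By dominated convergence, $P_kx\to x$ in $\Delta$ for all $x\in\Delta$. Also,
\begin{equation}\label{eq:small}
\|x\|_\Delta^2\le\sum_n\min\{4^{1-n},4^n\|x\|_Z^2\}\qquad(x\in2K).
\end{equation}

\begin{lem}\label{lem:renorm}
The space $\Delta$ has an equivalent norm with the SSD2P.
\end{lem}

\begin{proof}
Let $\gamma$ be the gauge of $K+B_\Delta$, and let $y_{k,j}^*$ be the coordinate functional of $y_{k,j}$. Then
\[
\nnn{x}=\max\Big\{\gamma(x),\ \sup_{k,j}|y_{k,j}^*(x)|\Big\}
\]
is an equivalent norm on $\Delta$.

Let $\nnn x<1$, and write $x=c+b$ with $c\in K$ and $b\in B_\Delta$. For all large $k$ we have $c\in K_{k-1}$. Since $0\in V_{k-1}$, we can write $c=\sum_{v\in V_{k-1}}\lambda_vv$ with $\sum_v|\lambda_v|=1$. Put $d_j=\sum_v\lambda_ve_{k,j,v}$ and $z_j=P_{k-1}x+d_j$ for $j\le k$. Then
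\[
c+d_j\pm y_{k,j}=\sum_v\lambda_v\big(v+e_{k,j,v}\pm\operatorname{sign}(\lambda_v)y_{k,j}\big)\in K .
\]
As $P_{k-1}x=c+P_{k-1}b$, we get $z_j\pm y_{k,j}\in K+B_\Delta$. Every $y^*$-coordinate of this vector is $0$, $\pm1$, or a coordinate of $x$. Hence $\nnn{z_j\pm y_{k,j}}\le1$, and so $\nnn{y_{k,j}}=1$.

The average $k^{-1}\sum_jd_j$ lies in $2K$ and has norm $1/k$ in $Z$. By \eqref{eq:small}, it follows that $k^{-1}\sum_jz_j\to x$ in $\Delta$ as $k\to\infty$. The same $k$ and the same $y_{k,j}$ serve any finite set of points $x$, so Lemma~\ref{lem:crit} applies.
\end{proof}

\begin{lem}\label{lem:thin}
The operator $J$ is not bounded below on any infinite dimensional subspace.
\end{lem}

\begin{proof}
Suppose that it is bounded below on such a subspace $H$. By the usual perturbation argument, there are $u_r\in H$ and a block sequence $(v_r)$ with respect to $(F_k)$ such that $\|v_r\|_Z=1$ and $\sum_r\|v_r-u_r\|_\Delta\le1$. For all signs $\sigma_r$ we have $\|\sum_{r\le m}\sigma_rv_r\|_Z=1$. So these sums are bounded in $\Delta$, and there is $C$ with
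\begin{equation}\label{eq:absorb}
\sum_{r\le m}\sigma_rv_r\in C(2^nK+2^{-n}B_Z)\qquad\text{for all $m$, $n$ and all signs.}
\end{equation}

Choose a summand $G_{k_r,j_r}$ in which $v_r$ has norm one. Choose $\chi_r\in S_{Z^*}$ supported on this summand with $\chi_r(v_r)=1$. Note that $k_1<k_2<\cdots$.

We define signs $\sigma_r$ and functionals $\varphi_r\in Z^*$ such that $\varphi_r=\varphi_rP_{k_r}$ and $|\varphi_r|\le1$ on $V$. Start with $\varphi_0=0$. Given $\varphi_{r-1}$, let $s_r$ be the functional supported on $G_{k_r,j_r}$ with
\[
s_r(e_{k_r,j_r,v})=\varphi_{r-1}(v)\quad(v\in V_{k_r-1}),\qquad s_r(y_{k_r,j_r})=0 .
\]
Then $\|s_r\|\le1$. Choose $\sigma_r$ with $\sigma_rs_r(v_r)\le0$, and put
\[
\varphi_r=\varphi_{r-1}+\sigma_r\chi_r-s_r .
\]
It is enough to check that $|\varphi_r|\le1$ on $V_{k_r}$. At a point $v+e_{k_r,j_r,v}\pm y_{k_r,j_r}$ the value of $\varphi_r$ is $\sigma_r\chi_r(e_{k_r,j_r,v}\pm y_{k_r,j_r})\in[-1,1]$. At all other points of $V_{k_r}$ it agrees with $\varphi_{r-1}$.

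Thus $|\varphi_m|\le1$ on $K$ and $\|\varphi_m\|\le2m$. By \eqref{eq:absorb},
\[
m\le\sum_{r\le m}\big(1-\sigma_rs_r(v_r)\big)=\varphi_m\Big(\sum_{r\le m}\sigma_rv_r\Big)\le C(2^n+2^{1-n}m).
\]
Fix $n$ with $2^{1-n}C\le1/2$ and let $m\to\infty$ to get a contradiction.
\end{proof}

\begin{thm}\label{thm:asplund}
There is a Banach space with the SSD2P and separable dual in which every closed infinite dimensional subspace contains $\ell_2$. In particular, it contains neither $c_0$ nor $\ell_1$.
\end{thm}

\begin{proof}
Take $\Delta$ with the norm from Lemma~\ref{lem:renorm}. By Lemma~\ref{lem:thin}, any infinite dimensional subspace contains vectors $u_r$ with $\|u_r\|_\Delta=1$ and $\|u_r\|_Z\to0$. Then $\|u_r\|_n\to0$ for each $n$. Regard $\Delta$ as the diagonal of the $\ell_2$-sum of the spaces $(Z,\|\cdot\|_n)$. There a subsequence of $(u_r)$ is a small perturbation of a normalized disjointly supported sequence. So it is equivalent to the basis of $\ell_2$.
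\end{proof}

\section{A LASQ space with the point of continuity property}\label{sec:pcp}

A Banach space has the \emph{point of continuity property (PCP)} if every non-empty bounded set has non-empty relatively weakly open subsets of arbitrarily small diameter. This property is isomorphic and passes to subspaces. It rules out the D2P for every equivalent norm.

For $G\in C[0,1]$ let
\[
w_n(G)=\sup\sum_{i=1}^n|G(b_i)-G(a_i)|,\qquad\|G\|=\sum_{n\ge1}n^{-3/2}w_n(G).
\]
The supremum is taken over non-overlapping intervals $[a_i,b_i]\subset[0,1]$. (The sequence $w_n(G)$ is Chanturia's modulus of variation \cite{Ch}.) The functions with $G(0)=G(1)=0$ and $\|G\|<\infty$ form a Banach space, in which $\|G\|_\infty\le w_1(G)\le\|G\|$.

The formula
\[
(Ig)(t)=\int_0^tg-t\int_0^1g
\]
defines a bounded operator from $L_1[0,1]$ into this space, because $w_n(Ig)\le2\|g\|_1$. In this section $Y$ denotes the closure of the range of $I$, and $Z=\ell_1(Y)$. Both spaces are separable.

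\begin{lem}\label{lem:pcp}
The space $Z$ has the PCP.
\end{lem}

\begin{proof}
We first show that a non-empty bounded set $A\subset Y$ has non-empty relatively weakly open subsets of small diameter in the supremum norm. Fix $\eps>0$. Let $\nu(G)$ be the largest number of non-overlapping intervals on which the increment of $G$ exceeds $\eps$ in absolute value. Since $w_n$ increases with $n$, we have $w_n(G)\le\sqrt n\|G\|$. Hence $\nu(G)\le\|G\|^2/\eps^2$.

Choose $G\in A$ with $\nu(G)$ maximal, and choose $\nu(G)$ intervals that witness this. Take a finite partition of $[0,1]$ which includes their endpoints and on whose cells $G$ oscillates by less than $\eps$. Let $U$ consist of those $H\in A$ such that
\begin{enumerate}
\item $|H-G|<\eps$ at the partition points, and
\item the increments of $H$ on the witnessing intervals exceed $\eps$ in absolute value.
\end{enumerate}
This set is relatively weakly open and contains $G$.

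Suppose that $H\in U$ and $|H(t)-G(t)|>3\eps$, where $t$ lies in the cell $[a,b]$. Then $|H(t)-H(a)|>\eps$ and $|H(t)-H(b)|>\eps$. The cell overlaps at most one witnessing interval. Discard that interval, if there is one, and add $[a,t]$ and $[t,b]$. This gives $\nu(H)>\nu(G)$, which is impossible. So $\|H-G\|_\infty\le3\eps$ on $U$.

Now let $A\subset Z$ be non-empty and bounded, and put $R=\sup_{z\in A}\|z\|$. Choose $L$ so that the seminorm
\[
p(z)=\sum_{k,n\le L}n^{-3/2}w_n(z_k)
\]
exceeds $R-\eps$ somewhere on $A$. The set $A'=\{z\in A:p(z)>R-\eps\}$ is relatively weakly open. On it the complementary seminorm $\|\cdot\|-p$ is less than $\eps$.

Let $\tau>0$, and apply the first part to the coordinates $1,\dots,L$ in turn. We get a non-empty relatively weakly open $A''\subset A'$ on which each of these coordinates has diameter at most $\tau$ in the supremum norm. Since $w_n\le2n\|\cdot\|_\infty$, the diameter of $A''$ is at most $2\eps+2L^3\tau$.
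\end{proof}

Next we represent $Z$ as a quotient of $\mathcal L=L_1(\N\times[0,1])$. Let $\iota_k:Y\to Z$ be the $k$th coordinate embedding. Choose a dense sequence $(u_k)$ in $\frac12B_Z$ such that $u_k$ is supported on the coordinates less than $k$. For $g=(g_k)\in\mathcal L$ put
\[
Qg=\sum_k\Big(\Big(\int_0^1g_k\Big)u_k+\iota_kIg_k\Big).
\]
The operator $Q$ is bounded. It maps the indicator of $\{k\}\times[0,1]$ to $u_k$, so it is onto. Therefore
\[
\nnn z=\inf\{\|g\|_1:Qg=z\}
\]
is an equivalent norm on $Z$.

\begin{lem}\label{lem:loop}
There is a weak$^*$ continuous map $\theta\mapsto\varphi_\theta$ from $\R$ to $Z^*$ such that $\varphi_{\theta+1/2}=-\varphi_\theta$ and $|Q^*\varphi_\theta|=1$ almost everywhere.
\end{lem}

\begin{proof}
Extend the elements of $Y$ periodically to $\R$. For $\theta\in\R$ and $m\in[-1,1]$ put
\[
\psi_{\theta,m}(G)=2\Big(G\big(\theta+\tfrac{1+m}4\big)-G\big(\theta-\tfrac{1+m}4\big)\Big).
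\]
These functionals have norm at most $2$ and depend weak$^*$ continuously on $(\theta,m)$. They satisfy $\psi_{\theta+1/2,-m}=-\psi_{\theta,m}$.

Let $s_{\theta,m}$ be the function on $\R/\mathbb Z$ which equals $1$ on the arc with centre $\theta$ and length $(1+m)/2$, and $-1$ elsewhere. Then
\begin{equation}\label{eq:arc}
\psi_{\theta,m}(Ig)=\int_0^1s_{\theta,m}\,g-m\int_0^1g\qquad(g\in L_1[0,1]).
\end{equation}

Define $\varphi_\theta=(\psi_{\theta,m_k(\theta)})_k\in\ell_\infty(Y^*)$ by the recursion
\[
m_k(\theta)=\varphi_\theta(u_k).
\]
The right-hand side involves only the coordinates less than $k$. It lies in $[-1,1]$ because $\|u_k\|\le1/2$. By induction, each $m_k$ is continuous and $m_k(\theta+1/2)=-m_k(\theta)$. So $\varphi_\theta$ is weak$^*$ continuous in $\theta$, and $\varphi_{\theta+1/2}=-\varphi_\theta$. Finally, \eqref{eq:arc} gives
\[
\varphi_\theta(Qg)=\sum_k\int_0^1s_{\theta,m_k(\theta)}\,g_k. \qedhere
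\]
\end{proof}

\begin{thm}\label{thm:pcp}
There is a separable LASQ space with the PCP. In particular, there is a LASQ space on which no equivalent norm has the D2P.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:pcp}, it remains to show that $(Z,\nnn\cdot)$ is LASQ. Let $\nnn z=1$ and $\eps>0$. By Lemma~\ref{lem:loop} and the intermediate value theorem, $\varphi_\theta(z)=0$ for some $\theta$. Put $s=Q^*\varphi_\theta$.

Choose $g$ with $Qg=z$ and $1\le\|g\|_1<1+\eps$, and let $h=Q(s|g|)$. The functional $\varphi_\theta$ has norm one for $\nnn\cdot$, and $\varphi_\theta(h)=\|g\|_1$. Hence $\nnn h=\|g\|_1\ge1$. Since $|s|=1$, we have $\big|g\pm s|g|\big|=|g|\pm sg$ pointwise. Therefore
\[
\nnn{z\pm h}\le\|g\|_1\pm\int sg=\|g\|_1\pm\varphi_\theta(z)<1+\eps .
\]
By convexity the same bound holds with $h/\nnn h$ in place of $h$.
\end{proof}

\begin{rem}
The spaces $c_0$ and $L_1$ are the two model examples of LASQ spaces. Both have the D2P, so neither embeds in the space of Theorem~\ref{thm:pcp}.
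\end{rem}

\section{A characterization of $\ell_1$ by dual LASQ norms}\label{sec:dual}

By \cite{AHT} and the Bessaga--Pe\l czy\'nski theorem, $X^*$ has an equivalent dual ASQ norm exactly when $X$ contains a complemented copy of $\ell_1$. For LASQ norms the word ``complemented'' disappears.

\begin{thm}\label{thm:dual}
If a Banach space $X$ contains $\ell_1$, then $X^*$ has an equivalent dual LASQ norm. For separable $X$ the converse also holds.
\end{thm}

We make no claim about the converse for non-separable spaces.

Suppose first that $(z_n)\subset B_X$ is equivalent to the basis of $\ell_1$. Define $R:X^*\to\ell_\infty$ by $Rx^*=(x^*(z_n))_n$. Then $\|R\|\le1$, and $R(MB_{X^*})\supset B_{\ell_\infty}$ for some $M$. Split $\N$ into finite blocks $I_N$, $N\ge4$. Split each $I_N$ into $N^2$ sets of cardinality $N+1$, which we call \emph{groups}. Let $e_l$ denote the unit vectors of $\ell_\infty$.

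\begin{lem}\label{lem:C}
There is a weak$^*$ compact symmetric convex set $C\subset X^*$ with the following property. For every $c\in C$ and $N\ge4$ there are a group $g\subset I_N$ and vectors $h_l\in X^*$ $(l\in g)$ such that, for all $l\in g$,
\[
|(Rc)_l|\le\tfrac1N,\qquad Rh_l=t_le_l\ \text{ with }1-\tfrac1N\le t_l\le1,\qquad c\pm h_l\in(1+\tfrac1N)C .
\]
\end{lem}

\begin{proof}
For $\omega\in\{-1,1\}^n$ choose $w_\omega\in MB_{X^*}$ with $Rw_\omega=(\omega,0,0,\dots)$. Let $a\in\{-1,0,1\}^\N$ be finitely supported. For large $n$, average $w_\omega$ over all $\omega\in\{-1,1\}^n$ that agree with $a$ on $\supp a$. Let $u_a$ be the weak$^*$ limit of these averages along a fixed free ultrafilter on $\N$. Then
\[
\|u_a\|\le M,\qquad Ru_a=a,\qquad u_a=\tfrac12(u_{a+e_l}+u_{a-e_l})\quad(l\notin\supp a).
\]
Let $C_0$ be the set of finite convex combinations $c=\sum_i\lambda_i\sigma_iu_{a_i}$, with $\sigma_i=\pm1$, such that
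\begin{equation}\label{eq:budget}
\sum_i\lambda_i\,|I_N\cap\supp a_i|\le N\qquad\text{for every }N .
\end{equation}
It is convex and symmetric. Let $C$ be its weak$^*$ closure.

Fix $N$ and $c\in C_0$ as above. Put $\lambda(l)=\sum\{\lambda_i:l\in\supp a_i\}$. By \eqref{eq:budget}, some group $g\subset I_N$ satisfies $\sum_{l\in g}\lambda(l)\le1/N$. For $l\in g$ we have $|(Rc)_l|\le\lambda(l)\le1/N$. Put
\[
h_l=\frac12\sum_{i:\ l\notin\supp a_i}\lambda_i(u_{a_i+e_l}-u_{a_i-e_l}).
\]
Then $Rh_l=(1-\lambda(l))e_l$.

The vector $c\pm h_l$ arises from $c$ by replacing $a_i$ with $a_i\pm\sigma_ie_l$ whenever $l\notin\supp a_i$. This raises the sum in \eqref{eq:budget} for $I_N$ by at most one and leaves the other sums unchanged. Mixing with $0=\frac12u_0-\frac12u_0$, we see that $\frac N{N+1}(c\pm h_l)\in C_0$.

There are finitely many groups in $I_N$, and $\|h_l\|\le M$. So the conclusion passes to all $c\in C$ by weak$^*$ compactness.
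\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Suppose that $X$ contains $\ell_1$. Let $\gamma$ be the gauge of the weak$^*$ compact set $C+\frac14B_{X^*}$. Put
\[
\nnn{x^*}=\max\Big\{\gamma(x^*),\ \sup_g\max_{l,m\in g}|(Rx^*)_l-(Rx^*)_m|\Big\},
\]
where $g$ runs over all groups. This is an equivalent dual norm.

Let $\nnn{x^*}=1$, and write $x^*=c+b$ with $c\in C$ and $\|b\|\le1/4$. Given $N\ge4$, take $g$ and $(h_l)$ from Lemma~\ref{lem:C}. The sequence $y=Rx^*$ satisfies $|y_j|\le\frac14+\frac1N\le\frac12$ for $j\in g$. Since $|g|=N+1$, there are distinct $l,m\in g$ with $|y_l-y_m|\le1/N$. Put $h=\frac12(h_l-h_m)$. Then
\[
\gamma(x^*\pm h)\le1+\tfrac1N,\qquad\nnn h\ge\tfrac12(t_l+t_m)\ge1-\tfrac1N .
\]
The sequence $R(x^*\pm h)$ differs from $y$ only at $l$ and $m$, and by at most $1/2$ at each. Its entries at $l$ and $m$ therefore differ by at most $1+\frac1N$. Any other two entries in $g$ differ by at most $2(\frac14+\frac1N)+\frac12$. Hence $\nnn{x^*\pm h}\le1+\frac2N$, and so $\nnn h\le1+\frac2N$. Normalizing $h$ and letting $N\to\infty$ shows that the norm is LASQ.

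For the converse, let $X$ be separable and renormed so that $X^*$ is LASQ. Give $K=B_{X^*}$ the weak$^*$ topology. Its set $E$ of extreme points is a $G_\delta$, and hence a Baire space. Let $(z_j)$ be dense in $S_X$, and put
\[
F_{j,n}=\big\{x\in K:\ \|x\pm h\|\le1+\tfrac1n\ \text{and}\ h(z_j)\ge1-\tfrac1n\ \text{for some }h\in X^*\big\}.
\]
These sets are compact and convex. Since $X^*$ is LASQ, $K=\bigcup_jF_{j,n}$ for every $n$. By Baire's theorem some $e\in E$ lies outside the boundary, relative to $E$, of every $E\cap F_{j,n}$.

Fix $n$, and choose $j(n)$ with $e\in F:=F_{j(n),n}$. Then $F\supset E\cap O$ for some open $O\ni e$. We claim that $\dist(x,F)\to0$ as $x\to e$ weak$^*$ in $K$. This is clear if $E\subset O$, since then $F=K$. Otherwise let $K'$ be the closed convex hull of $E\setminus O$. By Milman's theorem $e\notin K'$, and by the Krein--Milman theorem $K=\conv(F\cup K')$. Write $x=(1-\lambda)f+\lambda k$ with $f\in F$ and $k\in K'$. As $e$ is extreme, compactness forces $\lambda\to0$ when $x\to e$. The claim follows.

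So $e$ has a neighbourhood $U_n$ in $K$ such that each $x\in U_n$ admits $h$ with $\|x\pm h\|\le1+\frac2n$ and $h(z_{j(n)})\ge1-\frac1n$. The points $x^\pm=(x\pm h)/(1+\frac2n)$ lie in $K$ and satisfy
\begin{equation}\label{eq:split}
\big\|\tfrac12(x^++x^-)-x\big\|\le\tfrac2n,\qquad\pm x^\pm(z_{j(n)})\ge1-\tfrac6n .
\end{equation}

Again because $e$ is extreme and $K$ is compact, two points of $K$ are weak$^*$ close to $e$ whenever their midpoint is close enough to $e$. We can therefore choose, inductively, integers $n_k\ge6\cdot4^k$ and neighbourhoods $W_k\subset U_{n_k}$ of $e$, with $W_0=K$, as follows. For each $x\in W_k$, the points $x^\pm$ from \eqref{eq:split} with $n=n_k$ lie in $W_{k-1}$. Put $w_k=z_{j(n_k)}$.

Given signs $\sigma_1,\dots,\sigma_m$, start at $x_m=e$ and define $x_{k-1}=x_k^{\sigma_k}\in W_{k-1}$ for $k=m,\dots,1$. Fix $l\le m$. The function $d(x)=1-\sigma_lx(w_l)$ is affine and non-negative on $K$. By \eqref{eq:split},
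\[
d(x_{l-1})\le4^{-l},\qquad d(x_{k-1})\le d(x_k^+)+d(x_k^-)\le2d(x_k)+4^{-k}\quad(k<l).
\]
Hence $d(x_0)\le\sum_{k\le l}2^{k-1}4^{-k}\le\frac12$. Thus $\sigma_lx_0(w_l)\ge\frac12$ for all $l\le m$. Since the signs were arbitrary, $\|\sum_la_lw_l\|\ge\frac12\sum_l|a_l|$ for all scalars $a_l$. So $X$ contains $\ell_1$.
\end{proof}

\begin{rem}
In particular, $C[0,1]$ can be renormed so that its dual is LASQ, although this dual does not contain $c_0$ and so has no ASQ norm. The James tree space cannot be renormed in this way, although its dual fails the Radon--Nikod\'ym property.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AHT} T.~A. Abrahamsen, P. H\'ajek and S. Troyanski, \emph{Almost square dual Banach spaces}, J. Math. Anal. Appl. \textbf{487} (2020), 124003.

\bibitem{ALL} T.~A. Abrahamsen, J. Langemets and V. Lima, \emph{Almost square Banach spaces}, J. Math. Anal. Appl. \textbf{434} (2016), 1549--1565.

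\bibitem{ALN} T.~A. Abrahamsen, V. Lima and O. Nygaard, \emph{Remarks on diameter 2 properties}, J. Convex Anal. \textbf{20} (2013), 439--452.

\bibitem{ANP} T.~A. Abrahamsen, O. Nygaard and M. P\~oldvere, \emph{New applications of extremely regular function spaces}, Pacific J. Math. \textbf{301} (2019), 385--394.

\bibitem{AF} S.~A. Argyros and V. Felouzis, \emph{Interpolating hereditarily indecomposable Banach spaces}, J. Amer. Math. Soc. \textbf{13} (2000), 243--294.

\bibitem{AOR} S. Argyros, E. Odell and H. Rosenthal, \emph{On certain convex subsets of $c_0$}, Lecture Notes in Math. 1332, Springer, 1988, 80--111.

\bibitem{BLR1} J. Becerra Guerrero, G. L\'opez-P\'erez and A. Rueda Zoca, \emph{Big slices versus big relatively weakly open subsets in Banach spaces}, J. Math. Anal. Appl. \textbf{428} (2015), 855--865.

\bibitem{BLR2} J. Becerra Guerrero, G. L\'opez-P\'erez and A. Rueda Zoca, \emph{Some results on almost square Banach spaces}, J. Math. Anal. Appl. \textbf{438} (2016), 1030--1040.

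\bibitem{BD} J. Bourgain and F. Delbaen, \emph{A class of special $\mathcal L_\infty$ spaces}, Acta Math. \textbf{145} (1980), 155--176.

\bibitem{BR} J. Bourgain and H.~P. Rosenthal, \emph{Martingales valued in certain subspaces of $L^1$}, Israel J. Math. \textbf{37} (1980), 54--75.

\bibitem{Ch} Z.~A. Chanturia, \emph{The modulus of variation of a function and its application in the theory of Fourier series}, Soviet Math. Dokl. \textbf{15} (1974), 67--71.

\bibitem{DFJP} W.~J. Davis, T. Figiel, W.~B. Johnson and A. Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{HLLN} R. Haller, J. Langemets, V. Lima and R. Nadel, \emph{Symmetric strong diameter two property}, Mediterr. J. Math. \textbf{16} (2019), Paper No.~35.

\bibitem{KV} J.~K. Kaasik and T. Veeorg, \emph{Weakly almost square Lipschitz-free spaces}, J. Math. Anal. Appl. \textbf{526} (2023), 127339.

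\bibitem{KW} V. Kadets and D. Werner, \emph{A Banach space with the Schur and the Daugavet property}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1765--1773.

\bibitem{Ku} D. Kubiak, \emph{Some geometric properties of the Ces\`aro function spaces}, J. Convex Anal. \textbf{21} (2014), 189--200.

\bibitem{LL} J. Langemets and G. L\'opez-P\'erez, \emph{Bidual octahedral renormings and strong regularity in Banach spaces}, J. Inst. Math. Jussieu \textbf{20} (2021), 569--585.

\bibitem{Pi} G. Pisier, \emph{Counterexamples to a conjecture of Grothendieck}, Acta Math. \textbf{151} (1983), 181--208.

\bibitem{RR} J. Rodr\'{\i}guez and A. Rueda Zoca, \emph{On weakly almost square Banach spaces}, Proc. Edinb. Math. Soc. \textbf{66} (2023), 979--997.

\end{thebibliography}

\end{document}
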